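\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Short Proof of the Existence of Heterodimensional Cycles near a Symmetric Pair of Shilnikov Loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Li and Turaev proved that a $\mathbb{Z}_2$-symmetric flow with a pair of homoclinic loops to a saddle-focus, whose unstable manifold is one-dimensional and whose saddle index is below $1/2$, is a $C^r$ limit of symmetric flows having both a pair of loops and a pair of heterodimensional cycles. We give a short, self-contained proof. After linearisation, it rests on a cone estimate, a winding number, and the fact that a periodic orbit can disappear only if it has a multiplier equal to $1$.

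\section{Introduction}

A heterodimensional cycle consists of two hyperbolic periodic orbits of different indices (dimensions of the unstable manifolds) and a heteroclinic orbit from each of them to the other. Such cycles are one of the basic obstructions to hyperbolicity. They were studied by Newhouse and Palis \cite{np76}, and the work of D\'iaz and Bonatti \cite{d95,bd08} showed that they can be persistent. It is therefore useful to know simple configurations from which they are born. Li and Turaev \cite{lt17} found one of codimension one: a symmetric pair of Shilnikov loops to an equilibrium near which three-dimensional volumes are expanded. The problem without symmetry is treated in \cite{li17}, and related results for homoclinic tangencies are in \cite{lt20,llst}.

The proof in \cite{lt17} is long. It uses an absolutely continuous strong-stable foliation and asymptotic formulas for its leaves, an index criterion based on traces and minors, a nested-interval construction of infinitely many index-3 orbits, the smoothness of certain bifurcation surfaces, and the homoclinic relations between those Shilnikov saddles that survive the splitting of the loops.

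In this paper we prove the same theorem without any of these ingredients. Beyond textbook facts, the only result we quote is Sternberg's linearisation theorem. The geometric plan is that of \cite{lt17}: make the loops double-round, connect a saddle to a strong-stable leaf of a loop, and place an orbit of higher index near that loop. What changes is how the steps are carried out, as explained in Section \ref{sec:results}.

Several other ideas are also borrowed. The saddle $P$ and the method of Lemma \ref{lem:P} are due to Shilnikov \cite{sh65,sh67}. Double-round loops were found in \cite{eff82,ga83}. Ovsyannikov and Shilnikov \cite{os87,os92} discovered that non-hyperbolic periodic orbits can be created by changing the saddle index while keeping the loop. The use of area expansion comes from \cite{ts98,li17,lt17}, and Lemma \ref{lem:path} is a shortened form of a doubling argument in \cite{lt17}.

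\subsection{Problem Setting}

Let $X$ be a $C^r$ vector field in $\mathbb{R}^n$, where $1\le r\le\infty$ and $n\ge4$. Suppose that $X$ has an equilibrium $O$ with a homoclinic loop $\Gamma^+$, and that the following conditions hold.

\medskip
(C1) The eigenvalues at $O$ are $\gamma,\ -\lambda\pm i\omega,\ \alpha_1,\dots,\alpha_{n-3}$, where $\omega\ne0$ and $\mathrm{Re}\,\alpha_l<-\lambda<0<\gamma$.

\medskip
(C2) The saddle index $\rho=\lambda/\gamma$ is less than $1/2$.

\medskip
(C3) The field $X$ is invariant under a smooth (for instance, linear) involution $R$ fixing $O$. The derivative $\D R(O)$ is $-\mathrm{id}$ on the eigenline of $\gamma$ and $\mathrm{id}$ on the invariant plane of $-\lambda\pm i\omega$.

\medskip
These are conditions (C2)--(C4) of \cite{lt17}; no non-degeneracy of the loop is assumed. By (C3), the other unstable separatrix of $O$ forms a second loop $\Gamma^-=R\Gamma^+$. We call a system \emph{symmetric} if it is invariant under $R$.

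\section{Results}\label{sec:results}

We prove the main result of \cite{lt17}, which is Theorem 1 there.

\begin{thm}\label{thm}
Let $X$ satisfy (C1)--(C3), and let $U$ be a neighbourhood of $O\cup\Gamma^+\cup\Gamma^-$. Every $C^r$ neighbourhood of $X$ contains a symmetric system which has, inside $U$, a symmetric pair of homoclinic loops to $O$ and a symmetric pair of heterodimensional cycles. The two periodic orbits of each cycle have indices $2$ and $3$.
\end{thm}

The new loops run twice along the old ones, so the cycles are near the new loops as well.

Let us outline the proof. We linearise $X$ near $O$ and work with a Poincar\'e map $T$, for which the required indices are $1$ and $2$. Let $M^\pm$ be the points where the separatrices first meet the cross-section. We fix a single saddle $P$ of index $1$. Its unstable manifold contains a spiral winding onto $M^-$.

First, we make the loops double-round and vary $\rho$. As $\rho$ grows the spiral shrinks, whereas the distance from its centre to the strong-stable leaf through $M^+$ does not. A winding number then shows that the spiral meets the leaf (Lemma \ref{lem:spiral}).

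Next, we exhibit a periodic orbit near the loop which exists for a slightly smaller $\rho$ and does not exist for a slightly larger one. At the last value of $\rho$ for which it exists, it has a multiplier $1$. Since areas are expanded, it also has a multiplier outside the unit circle, so a small perturbation turns it into an orbit $Q$ of index $2$ (Lemma \ref{lem:Q}). One more local perturbation joins $W^u(P)$ to $W^s(Q)$.

The opposite connection needs no perturbation: otherwise $W^u(Q)$ would contain graphs of unbounded area over a bounded rectangle (Lemma \ref{lem:area}). As this is proved directly for the final system, we never need to check that this connection persists.

\section{Proof of Theorem \ref{thm}}

We may assume that $r<\infty$. All perturbations below are symmetric and as small as we like.

\subsection{Construction of the Poincar\'e map $T$}

\noindent{\it Linearisation.} Take a smooth symmetric field $X'$, supported away from $O$, which pushes $\Gamma^+$ across $W^s(O)$. Thus, for small $\nu$ of opposite signs, the separatrix of $X+\nu X'$ returns on opposite sides of $W^s_{loc}(O)$. By the intermediate value theorem, if a symmetric field $\tilde X$ vanishes at $O$ and is close to $X$, then $\tilde X+\nu X'$ has a pair of loops for some small $\nu$.

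We can therefore assume that $X$ is $C^\infty$ (mollify and average over $R$). Perturbing the linear part on each eigenspace of $\D R(O)$, we can also assume that the eigenvalues $\nu_1,\dots,\nu_n$ at $O$ are simple and that their real parts, counted once for each conjugate pair, are rationally independent. Then there is no relation $\nu_i=\sum m_l\nu_l$ with integers $m_l\ge0$ and $\sum m_l\ge2$.

Sternberg's theorem \cite{st58} states that such a field is conjugate near $O$ to its linear part by a $C^\infty$ diffeomorphism $\Phi$ with $\D\Phi(O)=\mathrm{id}$. The map $\frac12(\Phi+\D R(O)\circ\Phi\circ R)$ is again such a conjugacy, and it also linearises $R$. After a constant change of time, we have near $O$
\begin{equation}\label{eq:lin}
\dot x=x,\qquad \dot w=(-\rho+i\omega)w,\qquad \dot z=Bz,\qquad R(x,w,z)=(-x,w,Sz),
\end{equation}
where $x\in\mathbb{R}$, $w\in\mathbb{C}$, $z\in\mathbb{R}^{n-3}$ and $\omega>0$. Denote the present value of $\rho$ by $\rho^*$. Choose $\alpha>\rho^*$ and an $S$-invariant Euclidean norm such that $\|e^{Bt}\|\le e^{-\alpha t}$ for $t\ge0$.

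We shall use the usual flow-box perturbations: the transition map along an arc of $\Gamma^+$ can be composed with any diffeomorphism close to the identity, by a small change of the field near this arc and near its image under $R$. In particular, we can assume that $w\ne0$ on the incoming part of $\Gamma^+$, so that $|z|/|w|\to0$ along it.

After scaling the coordinates and rotating $w$, formula \eqref{eq:lin} holds in a neighbourhood of the box $\{|x|\le1,|w|\le2,|z|\le1\}$. The loops meet this box only in their outgoing and incoming arcs, and $\Gamma^\pm$ passes through $(0,1,z^\pm)$, where $|z^\pm|<1$ and $z^-=Sz^+$. Note that $z^-\neq z^+$, because the two loops are different orbits.

\medskip
\noindent{\it The cross-section.} Fix $\eta>0$ such that, for $\rho$ near $\rho^*$,
\begin{equation}\label{eq:eta}
(1+\eta)e^{-2\pi\rho/\omega}<1-\eta .
\end{equation}
On the hyperplane $\{\mathrm{Im}\,w=0\}$ put $y=\mathrm{Re}\,w$, $u=(x,y)$ and $v=(y,z)$. Let
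\[
Z=\{|z|\le1\},\qquad Y=[1-\eta,1+\eta]\times Z,\qquad \Pi=\{|x|\le\delta,\ v\in Y\},
\]
with $\delta$ small. Denote by $\Pi^+$, $\Pi^-$ and $\Pi_0$ the parts of $\Pi$ where $x>0$, $x<0$ and $x=0$. A point of $\Pi^+$ reaches $\{x=1\}$ after the \emph{flight time} $t=\ln(1/x)$, at the \emph{exit point}
\begin{equation}\label{eq:loc}
T_{loc}(x,y,z)=(w,\zeta)=\big(ye^{(-\rho+i\omega)t},\ e^{Bt}z\big).
\end{equation}
The map $T_{loc}$ is injective by \eqref{eq:eta}. The orbits near $\Gamma^+$ define a global map $G_0:(w,\zeta)\mapsto(\bar u,\bar z)$ from a neighbourhood of the origin in $\{x=1\}$ to $\{\mathrm{Im}\,w=0\}$, with $G_0(0)=(0,1,z^+)$. Put
\[
A=\partial_w\bar u(0),\qquad b=\partial_\zeta\bar u(0),\qquad E=\partial_w\bar z(0).
\]
After a flow-box perturbation, the real-linear map $A:\mathbb{C}\to\mathbb{R}^2$ is invertible. Write the first component of $Aw$ as $A_0\mathrm{Re}(e^{i\theta}w)$ with $A_0>0$, and let
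\[
\tau_j=(\pi/2-\theta+2\pi j)/\omega .
\]

One more generic condition is needed, and only in Lemma \ref{lem:spiral}. Choose an infinite set $J\subset\mathbb{N}$ along which the direction of $e^{B\tau_j}(z^--z^+)$ converges to a unit vector $\hat z$. Let $\Lambda_\rho(w)=\mathrm{Re}\,w+(\rho/\omega)\mathrm{Im}\,w$. A small change of $b$ alone, which does not affect $\hat z$, ensures that for $\rho$ near $\rho^*$
\begin{equation}\label{eq:beta}
\beta(\rho):=\Lambda_\rho\big(ie^{i\theta}A^{-1}b\hat z\big)\ne0 .
\end{equation}

\noindent{\it The perturbations.} Fix a short interval $[\rho_-,\rho_+]$ with $\rho^*$ in its interior, on which \eqref{eq:eta} and \eqref{eq:beta} hold and $\rho<\min(\alpha,1/2)$. From now on we consider only symmetric systems which have the form \eqref{eq:lin} in the box, with $\rho\in[\rho_-,\rho_+]$, and whose global map is
\[
G=G_0+(\mu,0,0)+g .
\]
Here $\mu\ge0$ is small, and $g$ is smooth, $C^{r+1}$-small and zero near the origin. If the interval is short enough, every such triple $(\rho,\mu,g)$ is realised in the prescribed neighbourhood of $X$: change $\rho$ with the help of a symmetric cut-off function, then bring the global map to the required form by a flow-box perturbation.

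The Poincar\'e map is $T=G\circ T_{loc}$ on $\Pi^+$ and $T=RTR$ on $\Pi^-$. A bar marks the coordinates of an image under $T$. The separatrices first meet $\Pi$ at $M^\pm=(\pm\mu,1,z^\pm)$.

Below, $c$ and $C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such factors. The terms $o(1)$ tend to zero as the flight time grows, so they are small on all of $\Pi^+$ when $\delta$ is small. All estimates are uniform in $(\rho,\mu,g)$. By \eqref{eq:loc}, on $\Pi^+$ we have
\begin{equation}\label{eq:T}
\bar x=\mu+A_0ye^{-\rho t}\big(\cos(\omega t+\theta)+o(1)\big),\qquad
|T-M^+|+|\partial_tT|+\|\partial_vT\|\le Ce^{-\rho t},
\end{equation}
and the first formula can be differentiated in $t$. In particular, $\bar v$ always lies in the interior of $Y$.

Fix a small $\sigma>0$ and consider the strips $\Pi_j=\Pi^+\cap\{|t-\tau_j|\le\sigma\}$ with $j$ large. The cosine in \eqref{eq:T} has a simple zero at $\tau_j$. Hence
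\begin{equation}\label{eq:strip}
\partial_x\bar x\ge cx^{\rho-1}\ \text{ in }\Pi_j,\qquad
\pm(\bar x-\mu)\ge cx^{\rho}\ \text{ for }t=\tau_j\mp\sigma .
\end{equation}

\subsection{Steep vectors and vertical discs}

Fix $\kappa>0$ with $\kappa\|E\|\,\|A^{-1}\|\le1/2$. A vector $(\Delta u,\Delta z)$ is \emph{steep} if $|\Delta u|\le\kappa|\Delta z|$. A \emph{vertical disc} is a $C^1$ graph $u=h(z)$, $z\in Z$, with $\|h'\|\le\kappa$. A point of $\Pi^+$ is \emph{inner} if $x\le\delta/2$ and $|y-1|\le\eta/2$. The next two lemmas hold for all small $\delta$ and replace the strong-stable foliation. They are proved in Section \ref{sec:cones}.

\begin{lem}\label{lem:cone}
{\rm(a)} Let $p,p'\in\Pi^+$, and let $\Delta$ denote increments from $p$ to $p'$. If $T(p')-T(p)$ is steep, then
\[
|\Delta t|+|\Delta y|\le Ce^{-(\alpha-\rho)t}|\Delta z|\qquad\text{and}\qquad|\Delta\bar z|\le\tfrac12|\Delta z| .
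\]
In particular, $p'-p$ is steep. The same holds for tangent vectors.

{\rm(b)} Let $H$ and $K$ be matrices with $\|H\|\le\kappa$ and $\|K\|\le1/\kappa$. At any point of $\Pi^+$, the linear map $du\mapsto d\bar u-H\,d\bar z$, computed on the plane $dz=K\,du$, has determinant at least $2$ in modulus.
\end{lem}

\begin{lem}\label{lem:disc}
{\rm(a)} If $q$ is inner, then the preimage in $\Pi^+$ of a vertical disc through $T(q)$ is a vertical disc through $q$.

{\rm(b)} Let $q$ be a periodic point whose orbit consists of inner points. For each $z\in Z$ there is $p\in W^s(q)$ with this $z$-coordinate such that $T^i(p)-T^i(q)$ is steep for all $i\ge0$.

{\rm(c)} Such a point $q$ has $n-3$ multipliers inside the unit circle, and the product of the remaining two is greater than $1$ in modulus.
\end{lem}

\subsection{The index-1 fixed point $P$}

Fix $\delta$, and then fix a large $k$. Let $x_*=e^{\sigma-\tau_k}$ be the maximum of $x$ on $\Pi_k$. We assume that $\mu\le x_*\le\delta/2$.

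\begin{lem}\label{lem:P}
The map $T$ has a hyperbolic fixed point $P\in\Pi_k$ of index $1$. The manifold $W^s(P)$ contains a graph $\{x=x^s(v),\ v\in Y\}\subset\Pi_k$. The manifold $W^u(P)$ contains a graph $\ell=\{v=v^u(x),\ |x|\le x_*\}$ whose backward iterates lie in $\Pi_k$. Both graphs depend continuously on $(\rho,\mu)$ and depend on $G$ only through its restriction to $T_{loc}(\Pi_k)$.
\end{lem}

\begin{proof}
By \eqref{eq:strip}, for each $v\in Y$ the function $x\mapsto\bar x$ is increasing on $\Pi_k$. Its range covers $[-x_*,x_*]$, because $\mu\le x_*\ll x_*^\rho$. So, for $|\bar x|\le x_*$, we can write $T|_{\Pi_k}$ in the form $x=f_1(\bar x,v)$, $\bar v=f_2(\bar x,v)$. By \eqref{eq:T} and \eqref{eq:strip},
\[
\partial_{\bar x}f_1=O(x_*^{1-\rho}),\qquad\partial_vf_1=O(x_*),\qquad\partial_{\bar x}f_2=O(1),\qquad\partial_vf_2=O(x_*^\rho).
\]
Thus $(f_1,f_2)$ is a contraction of $[-x_*,x_*]\times Y$ in the norm $\max(x_*^{-1/2}|x|,|v|)$.

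Apply the contraction principle, in the space of sequences with the supremum norm, to the orbit equations $x_i=f_1(x_{i+1},v_i)$, $v_{i+1}=f_2(x_{i+1},v_i)$. There is exactly one two-sided solution. It is constant, and this is $P$. There is exactly one solution for $i\ge0$ with given $v_0\in Y$, and exactly one for $i\le0$ with given $x_0\in[-x_*,x_*]$. These depend continuously on the data and the parameters. They converge to $P$, since the upper limit of their distance to $P$ is at most the contraction constant times itself. Their points with $i=0$ form the two graphs. The same argument for the equations linearised at $P$ shows that $P$ is hyperbolic of index $1$.
\end{proof}

\subsection{Double-round loops and a connection from $P$}

Let $j$ be large, $g=0$ and $\mu=e^{-t}$ with $|t-\tau_j|\le\sigma$. By \eqref{eq:T},
\[
\bar x(M^+)=e^{-t}+A_0e^{-\rho t}\big(\cos(\omega t+\theta)+o(1)\big).
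\]
This function of $t$ has negative derivative and changes sign. So there is a unique value $\mu=\mu_j(\rho)=e^{-\tau_j+o(1)}$, smooth in $\rho$, for which
\[
N:=T(M^+)\in\Pi_0 .
\]
By a \emph{$j$-system} we mean a system with $\mu=\mu_j(\rho)$ and with $g$ vanishing near $T_{loc}(M^+)$. Every $j$-system has a symmetric pair of double-round homoclinic loops. Since $\bar x(M^+)=0$, formulas \eqref{eq:T} and \eqref{eq:strip} give
\begin{equation}\label{eq:second}
|\bar x(p)|\ge c\mu^{\rho-1}|x(p)-\mu|-C\mu^{\rho}|p-M^+|\qquad\text{for }p\in\Pi_j .
\end{equation}

\begin{lem}\label{lem:spiral}
For every large $j\in J$ there is $\rho_j\in(\rho_-,\rho_+)$ with the following property. In the $j$-system with $\rho=\rho_j$ and $g=0$, there is a point $a_0\in\ell\cap\Pi^-$ such that $a=T(a_0)$ lies in $\Pi_j\setminus\{M^+\}$ and $u(T(a))=u(N)$.
\end{lem}

\begin{proof}
Here $o(1)$ refers to $j\to\infty$ in $J$, uniformly in $\rho$. By Lemma \ref{lem:disc}(a), the preimage of the disc $\{u=u(N)\}$ is a vertical disc $L=\{u=h(z)\}$ through $M^+$. It depends continuously on $\rho$. By Lemma \ref{lem:cone}(a), on $L$ we have $t=\tau_j+o(1)$, $y=1+o(1)$ and $h'=o(1)$. We must show that $T(\ell\cap\Pi^-)$ meets $L$ for some $\rho$.

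We first estimate the displacement of $L$ from $M^-$, that is, the vector
\[
D(\rho)=(D_x,D_y)=h(z^-)-(-\mu,1).
\]
Clearly $D_x=(2+o(1))e^{-\tau_j}>0$. To find $D_y$, differentiate \eqref{eq:loc}:
\begin{equation}\label{eq:dloc}
dw=e^{(-\rho+i\omega)t}\big(dy+(-\rho+i\omega)y\,dt\big),\qquad d\zeta=e^{Bt}dz+Be^{Bt}z\,dt .
\end{equation}
It follows that $dy=\Lambda_\rho(e^{(\rho-i\omega)t}dw)$ and $d\zeta=e^{Bt}dz+o(|dw|)$. Along $L$ we have $0=d\bar u=(A+o(1))dw+(b+o(1))d\zeta$, and so $dw=-(A^{-1}b+o(1))e^{B\tau_j}dz$. Integrating $dy$ over the segment from $z^+$ to $z^-$, and using $e^{-i\omega\tau_j}=-ie^{i\theta}$, we get
\[
D_y=e^{\rho\tau_j}\,\big|e^{B\tau_j}(z^--z^+)\big|\,\big(\beta(\rho)+o(1)\big).
\]
In view of \eqref{eq:beta} and $\rho<\alpha$, we conclude that
\begin{equation}\label{eq:mono}
D(\rho)\to0\qquad\text{and}\qquad|D(\rho_-)|\le C|D(\rho_+)| .
\end{equation}

Now let $a_0(s)$ be the point of $\ell$ with $x=-e^{-s}$, let $y_s$ be its $y$-coordinate, and put $a(s)=T(a_0(s))$. Let $A'$ be $A$ followed by the reflection $x\mapsto-x$. Choose $s_0$ such that $A'e^{i\omega s_0}$ lies on the negative $x$-axis and $e^{-\rho^*s_0}\asymp|D(\rho_-)|$. This is possible because the first condition holds on an arithmetic progression. Note that $s_0\to\infty$.

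Consider the rectangle $s_0\le s\le s_0+2\pi/\omega$, $\rho_-\le\rho\le\rho_+$. Since $z(a(s))=z^-+O(e^{-\rho s})$ and $h'=o(1)$, on this rectangle we have
\[
F(s,\rho):=u(a(s))-h\big(z(a(s))\big)=y_se^{-\rho s}\big(A'e^{i\omega s}+o(1)\big)-D(\rho).
\]
\begin{itemize}
\item On the side $\rho=\rho_-$ we have $e^{-\rho s}\gg|D|$. So $F$ makes one turn around zero, starting and ending near the direction of the negative $x$-axis.
\item On the side $\rho=\rho_+$ we have $e^{-\rho s}\ll|D|$ by \eqref{eq:mono}. So $F=-D+o(|D|)$, where $D_x>0$.
\item On the two other sides, both terms of $F$ have negative $x$-component.
\end{itemize}
Thus $F$ avoids the closed positive $x$-axis on the last three sides, and its winding number along the boundary is $\pm1$. Hence $F$ vanishes at an interior point, where $a(s)\in L$. Finally, $a(s)\ne M^+$ because $z(a(s))$ is close to $z^-\neq z^+$.
\end{proof}

We now fix $j\in J$, much larger than $k$ and large enough for Lemma \ref{lem:spiral} and for Lemma \ref{lem:path} below. In the next two subsections, constants may depend on $j$.

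\subsection{Index-2 periodic points}

\begin{lem}\label{lem:Q}
There is a sequence of $j$-systems, with $\rho\to\rho_j$, $g\to0$ and the support of $g$ shrinking to the origin, each of which has a hyperbolic period-$4$ point $Q$ of index $2$ with orbit in $\Pi^+$. Along this sequence, $Q$ and $T^2(Q)$ tend to $N$, while $T(Q)$ and $T^3(Q)$ tend to $M^+$.
\end{lem}

\begin{proof}
Start with $g=0$. The function $\bar x\circ G$ is smooth near the origin and vanishes there. By \eqref{eq:second} and the invertibility of $A$, its derivative in $w$ at the origin is not zero. Hence, as the flight time $t$ of $p\in\Pi^+$ tends to infinity, $T^2(p)\to N$ and
\[
x(T^2p)=ye^{-\rho t}\big(A_1\cos(\omega t+\theta_1)+o(1)\big),
\]
where $A_1>0$ and $\theta_1$ are continuous in $\rho$. Take any $\eps>0$ so small that $|\theta_1(\rho)-\theta_1(\rho_j)|\le\pi/4$ for $|\rho-\rho_j|\le\eps$, and put $\phi=\omega t+\theta_1(\rho_j)$. When $\phi\in\pi\mathbb{Z}$, the number $x(T^2p)$ has the sign of $\cos\phi$ and modulus $\asymp e^{-\rho t}$.

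For large $m$, consider two boxes in $\Pi^+$:
\[
\mathcal K=\{|\phi-2\pi m|\le\pi\},\qquad\mathcal K'=\{0\le\phi-2\pi\lfloor\rho_jm\rfloor\le\pi\}.
\]
For $p=(t,v)\in\mathcal K$ and $p'=(t',v')\in\mathcal K'$ we have $t'=\rho_jt+O(1)$. The conditions $T^2p=p'$ and $T^2p'=p$ read
\begin{equation}\label{eq:per}
f:=x(T^2p)-e^{-t'}=0,\qquad f':=x(T^2p')-e^{-t}=0,\qquad v'=v(T^2p),\qquad v=v(T^2p').
\end{equation}
We make three observations.
\begin{itemize}
\item {\it For $|\rho-\rho_j|\le\eps$ there is no solution on the boundary of $\mathcal K\times\mathcal K'$.} Indeed, $f<0$ at both ends of the range of $t$. Since $e^{-t}\ll e^{-\rho t'}$, the function $f'$ is positive at the lower end of the range of $t'$ and negative at the upper end. Also, $v(T^2p)$ and $v(T^2p')$ are interior to $Y$.
\item {\it For $\rho=\rho_j+\eps$ there is no solution,} because $e^{-\rho t}\ll e^{-t'}$ and so $f<0$.
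\item {\it For $\rho=\rho_j-\eps$ there is a solution.} Now $e^{-\rho t}\gg e^{-t'}$, so $f>0$ at $\phi=2\pi m$. Restrict $p$ to the half $\phi\ge2\pi m$ of $\mathcal K$. Apply Brouwer's theorem to the map $(t,v,t',v')\mapsto(t+f,\,v(T^2p'),\,t'+f',\,v(T^2p))$, followed by the nearest-point retraction onto the restricted box. By the signs of $f$ and $f'$ on the faces, a fixed point solves \eqref{eq:per}.
\end{itemize}

By compactness, there is a largest $\rho\in[\rho_j-\eps,\rho_j+\eps)$ for which \eqref{eq:per} has a solution. Call its first point $Q$. The matrix $\D T^4(Q)$ has the eigenvalue $1$, since otherwise the implicit function theorem would continue the solution to larger $\rho$. The orbit of $Q$ consists of inner points. By Lemma \ref{lem:disc}(c), one further multiplier lies outside the unit circle and the other $n-3$ lie inside.

Finally, replace $G$ by $G\circ\Psi$, where the diffeomorphism $\Psi$ fixes $T_{loc}(Q)$ and has derivative $(1+\eps')\,\mathrm{id}$ there. We take $\Psi$ equal to the identity outside a small ball about $T_{loc}(Q)$ which avoids the origin, $T_{loc}(M^+)$ and the other three exit points of the orbit. For small $\eps'>0$, this perturbation is as small as we like. It preserves the loops and the orbit, and multiplies every multiplier by $1+\eps'$. So $Q$ becomes hyperbolic of index $2$. It remains to let $\eps\to0$ and $m\to\infty$.
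\end{proof}

\subsection{The intersection $W^u(P)\cap W^s(Q)$}\label{sec:first}

Consider the systems of Lemma \ref{lem:Q}. In each of them, keep the name $a_0$ for the point of $\ell$ with the $x$-coordinate found in Lemma \ref{lem:spiral}, and put $a=T(a_0)$. These points converge to the original ones, so $u(T(a))-u(N)\to0$.

By Lemma \ref{lem:disc}(b), there is $p\in W^s(Q)$ with $z(p)=z(T(a))$ and with all the differences $T^i(p)-T^i(Q)$ steep. The flight times of $Q$ and $T^2(Q)$ tend to infinity, so Lemma \ref{lem:cone}(a) gives $u(p)-u(Q)\to0$. Therefore
\[
p-T(a)\to0 .
\]
By the same lemma, the flight times of all even iterates of $p$ tend to infinity uniformly. Hence the exit points of the forward orbits of $p$ and $Q$ converge, uniformly, to the two-point set $\{0,T_{loc}(M^+)\}$.

In the limit system, $a$ differs from $M^+$ and lies outside $\Pi_k$. It also differs from $Ra_0$, because $T(a)\in\Pi_0$ while $T(Ra_0)=Ra\notin\Pi_0$. We can therefore fix a smooth function $\chi$ on the exit section, equal to $1$ near the limit of $T_{loc}(a)$, whose support avoids
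\[
0,\qquad T_{loc}(M^+),\qquad T_{loc}(Ra_0)\qquad\text{and}\qquad T_{loc}(\Pi_k).
\]

Take a system far along the sequence and add $\chi\cdot(p-T(a))$ to its global map. Since $\chi$ is fixed, this perturbation is as small as we like. It does not affect the loops, the point $P$, the backward orbit of $a$, or the forward orbits of $p$ and $Q$. We obtain a $j$-system in which $T(a)=p$, and so
\[
W^u(P)\cap W^s(Q)\ne\emptyset .
\]
No further perturbation will be made.

\subsection{The intersection $W^u(Q)\cap W^s(P)$}

An \emph{$\eps$-path} is a path in $\Pi$ which starts on $\Pi_0$, afterwards satisfies $0<|x|\le\eps$, and ends on $\{|x|=\eps\}$.

\begin{lem}\label{lem:path}
If $j$ is large, then in any $j$-system every $\eps$-path with $0<\eps\le x_*$ meets $W^s(P)$.
\end{lem}

\begin{proof}
The image of an $\eps$-path, completed at its initial point by continuity, is a path starting at $M^+$ or $M^-$. By \eqref{eq:T}, it stays within $C\eps^\rho$ of this point. Its $x$-coordinate deviates from $\pm\mu$ by at least $c_0\eps^\rho$ in both directions, where $c_0>0$ is a constant. For $\eps=x_*$, the image runs from $x<0$ to $x>x_*$, so it crosses the graph $x=x^s(v)$. This proves the lemma for $\eps=x_*$.

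It now suffices to show that, for $\eps<x_*$, the first or second image of an $\eps$-path contains a $2\eps$-path. Indeed, the points $M^\pm$, $N$ and $RN$ added by continuity lie in $W^s(O)$. So a path avoiding $W^s(P)$ would, after finitely many doublings, produce an $x_*$-path avoiding $W^s(P)$.

If $c_0\eps^\rho\ge2\mu$, then on the first image $x$ takes all values between $\pm c_0\eps^\rho/2$. This is enough, since $c_0\eps^\rho/2\ge2\eps$.

If $c_0\eps^\rho<2\mu$, shorten the path to a $c_1\eps$-path, where the constant $c_1$ is so small that the image lies in $\Pi_j$ or in $R\Pi_j$. By \eqref{eq:second}, the second image starts on $\Pi_0$ and reaches a point with
\[
|x|\ge(c\mu^{\rho-1}-C\mu^\rho)\,\eps^\rho\ge2\eps ,
\]
provided $\mu$ is small, that is, $j$ is large.
\end{proof}

Let $\Omega=\{(x,v)\in\Pi:\ 0<x<x^s(v)\}$. The orbit of $Q$ lies in $\Omega$, because $x\le2\mu$ on it and $j$ is much larger than $k$.

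\begin{lem}\label{lem:area}
In the system constructed in Section \ref{sec:first}, we have $W^u(Q)\cap W^s(P)\neq\emptyset$.
\end{lem}

\begin{proof}
Suppose not. Let $\Sigma$ be a two-dimensional disc about $Q$ in $W^u_{loc}(Q)$, so small that it lies in $\Omega$ together with all its backward iterates. Its forward iterates also lie in $\Omega$, by induction. Indeed, each of them is path-connected, contains a point of the orbit of $Q$, and has $v\in Y$. It can meet neither the graph $x=x^s(v)$ nor, by Lemma \ref{lem:path}, the set $\Pi_0$.

Two distinct points of $T^i(\Sigma)$ cannot differ by a steep vector. Otherwise, by Lemma \ref{lem:cone}(a), the distance between their $z$-coordinates would at least double at every backward step, although $Z$ is bounded. Hence $T^i(\Sigma)$ is a graph over a region of the $u$-plane, with slope at most $1/\kappa$. By Lemma \ref{lem:cone}(b) with $H=0$, the area of this region at least doubles when $i$ increases by one. This is impossible, since all these regions lie in $[0,\delta]\times[1-\eta,1+\eta]$.
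\end{proof}

The points $P$ and $Q$ correspond to periodic orbits of the flow with indices $2$ and $3$, and we have found heteroclinic orbits between them in both directions. The image of this cycle under $R$ is a second cycle, different from the first because $RP\in\Pi^-$. Being a $j$-system, the flow also has a symmetric pair of homoclinic loops.

All these orbits meet $\Pi$ only at $M^\pm$ or at images under $T$, hence within $C\delta^\rho$ of $M^\pm$. So they lie in $U$ if $\delta$ and the perturbations are small enough. Theorem \ref{thm} thus follows from Lemmas \ref{lem:cone} and \ref{lem:disc}, which we now prove.

\subsection{Proofs of Lemmas \ref{lem:cone} and \ref{lem:disc}}\label{sec:cones}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
(a) Let $t\le t'$ be the flight times of the two points. We have
\[
\Delta\bar u=(A+o(1))\Delta w+O(|\Delta\zeta|),\qquad\Delta\bar z=(E+o(1))\Delta w+O(|\Delta\zeta|).
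\]
By the choice of $\kappa$, steepness gives $|\Delta w|\le C|\Delta\zeta|$. Since $|\Delta\zeta|\le2e^{-\alpha t}$ and $|w|\asymp e^{-\rho t}$, it follows that
\[
w'/w=(y'/y)\,e^{(-\rho+i\omega)\Delta t}=1+o(1).
\]
So $\omega\Delta t$ is close to a multiple of $2\pi$, and this multiple is zero by \eqref{eq:eta}. Thus $\Delta t$ and $\Delta y$ are small, and \eqref{eq:loc} gives
\[
ce^{-\rho t}(|\Delta t|+|\Delta y|)\le|\Delta w|\le C|\Delta\zeta|\le Ce^{-\alpha t}(|\Delta t|+|\Delta z|).
\]
This yields the first inequality, and then $|\Delta\bar z|\le C|\Delta\zeta|\le Ce^{-\alpha t}|\Delta z|$ yields the second. The vector $p'-p$ is steep because $|\Delta x|\le|\Delta t|$. For tangent vectors the computation is the same, with \eqref{eq:dloc} in place of \eqref{eq:loc}.

(b) On the plane $dz=K\,du$, formula \eqref{eq:dloc} gives $|d\zeta|=o(|dw|)$. Hence $d\bar u-H\,d\bar z=(A-HE+o(1))\,dw$, where $\|(A-HE)^{-1}\|\le2\|A^{-1}\|$. Also by \eqref{eq:dloc},
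\[
|\det(\partial w/\partial u)|=\omega y\,e^{(1-2\rho)t},
\]
and this tends to infinity with $t$ because $\rho<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
(a) Let the disc be $u=h(z)$, and consider the equation $\bar u=h(\bar z)$ on $\Pi^+$. The images of any two solutions differ by a steep vector. By Lemma \ref{lem:cone}(a), there is at most one solution for each $z$, and its $(t,y)$ is within $o(1)$ of that of $q$. So the set of $z\in Z$ for which a solution exists is closed. By Lemma \ref{lem:cone}(b) with $H=h'$ and $K=0$, the implicit function theorem applies at every solution, so this set is also open in $Z$. The solutions therefore form a $C^1$ graph over all of $Z$. Its tangent vectors are steep by Lemma \ref{lem:cone}(a).

(b) Pull back $m$ times, along the orbit of $q$, the horizontal translate of $Z$ through $T^m(q)$, that is, the disc $\{u=u(T^mq)\}$. This gives a vertical disc through $q$. Let $p_m$ be its point with the given $z$-coordinate, and let $p$ be a limit point of the sequence $p_m$. For $i\le m$, the vectors $T^i(p_m)-T^i(q)$ are steep, and the points $T^i(p_m)$ lie in a fixed compact subset of $\Pi^+$. Hence all the vectors $T^i(p)-T^i(q)$ are steep. They tend to zero by Lemma \ref{lem:cone}(a).

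(c) By Lemma \ref{lem:cone}(a), the map $\D T^{-1}$ takes a subspace $\{du=H\,dz\}$ with $\|H\|\le\kappa$ to a subspace of the same form. By Brouwer's theorem, one such subspace at $q$ is invariant under the period map. It carries $n-3$ multipliers, and they lie inside the unit circle because $|dz|$ is at least halved at each step. The other two multipliers are those of the induced map on the quotient by this subspace. Use $du-H\,dz$ as the coordinate on the quotient at each point of the orbit. By Lemma \ref{lem:cone}(b) with $K=0$, each step has determinant at least $2$ in modulus.
\end{proof}

\begin{thebibliography}{LLST}
\bibitem[BD08]{bd08} Bonatti, C. and D\'iaz, L. J. Robust heterodimensional cycles and $C^1$-generic dynamics. J. Inst. Math. Jussieu, 7 (2008), 469--525.

\bibitem[D\'i95]{d95} D\'iaz, L. J. Robust nonhyperbolic dynamics and heterodimensional cycles. Ergodic Theory Dynam. Systems, 15 (1995), 291--315.

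\bibitem[EFF82]{eff82} Evans, J. W., Fenichel, N. and Feroe, J. A. Double impulse solutions in nerve axon equations. SIAM J. Appl. Math., 42 (1982), 219--234.

\bibitem[Ga83]{ga83} Gaspard, P. Generation of a countable set of homoclinic flows through bifurcation. Phys. Lett. A, 97 (1983), 1--4.

\bibitem[Li17]{li17} Li, D. Homoclinic bifurcations that give rise to heterodimensional cycles near a saddle-focus equilibrium. Nonlinearity, 30 (2017), 173--206.

\bibitem[LLST]{llst} Li, D., Li, X., Shinohara, K. and Turaev, D. Robust heterodimensional dynamics in two-parameter unfoldings of homoclinic tangencies. arXiv:2203.14075.

\bibitem[LT17]{lt17} Li, D. and Turaev, D. V. Existence of heterodimensional cycles near Shilnikov loops in systems with a $\mathbb{Z}_2$ symmetry. Discrete Contin. Dyn. Syst., 37 (2017), 4399--4437. arXiv:1512.01280.

\bibitem[LT20]{lt20} Li, D. and Turaev, D. Persistent heterodimensional cycles in periodic perturbations of Lorenz-like attractors. Nonlinearity, 33 (2020), 971--1015.

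\bibitem[NP76]{np76} Newhouse, S. and Palis, J. Cycles and bifurcation theory. Ast\'erisque, 31 (1976), 43--140.

\bibitem[OS87]{os87} Ovsyannikov, I. M. and Shilnikov, L. P. On systems with a saddle-focus homoclinic curve. Math. USSR-Sb., 58 (1987), 557--574.

\bibitem[OS92]{os92} Ovsyannikov, I. M. and Shilnikov, L. P. Systems with a homoclinic curve of multidimensional saddle-focus type, and spiral chaos. Math. USSR-Sb., 73 (1992), 415--443.

\bibitem[Sh65]{sh65} Shilnikov, L. P. A case of the existence of a countable number of periodic motions. Soviet Math. Dokl., 6 (1965), 163--166.

\bibitem[Sh67]{sh67} Shilnikov, L. P. On a Poincar\'e--Birkhoff problem. Math. USSR-Sb., 3 (1967), 353--371.

\bibitem[St58]{st58} Sternberg, S. On the structure of local homeomorphisms of Euclidean $n$-space, II. Amer. J. Math., 80 (1958), 623--631.

\bibitem[TS98]{ts98} Turaev, D. V. and Shilnikov, L. P. An example of a wild strange attractor. Sb. Math., 189 (1998), 291--314.
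\end{thebibliography}
\end{document}
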